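\documentclass[12pt,reqno]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\usepackage[inline]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}

\providecommand{\Z}{\mathbb{Z}}
\providecommand{\N}{\mathbb{N}}
\providecommand{\R}{\mathbb{R}}
\providecommand{\Q}{\mathbb{Q}}

\numberwithin{equation}{section}

\begin{document}

\title{Minimal colourings for the Fox--Radoi\v{c}i\'c equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all minimal colourings of the non-zero rationals for the equations $x_0+qx_1+\dots+q^{n-2}x_{n-2}=q^{n-1}x_{n-1}$. This settles three conjectures of Alexeev, Fox and Graham. In particular, for $q=2$ the minimal colouring is unique, as they predicted, while for $q=6$ there are exactly $\aleph_0$ of them, which they predicted could not happen for any system of equations.
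\end{abstract}

\maketitle

\section{Introduction}

A colouring of $\Q^*:=\Q\setminus\{0\}$ is \textbf{free} for a linear equation if the equation has no monochromatic solution, and it is \textbf{minimal} if it is free and uses as few colours as possible. Rado \cite{rad} determined which equations have a free colouring with finitely many colours. Much less is known about what the minimal colourings are. Our subject is the family
\begin{equation*}
E(q,n): \qquad x_0+qx_1+\dots+q^{n-2}x_{n-2}=q^{n-1}x_{n-1},
\end{equation*}
where, here and throughout, $n\geq 3$ and $q \in \Q\setminus\{0,1,-1\}$.

Write $v_p$ for the $p$-adic valuation. Colouring $x$ by $v_2(x)$ modulo $n$ is free for $E(2,n)$, since it gives the $n$ terms of a would-be monochromatic solution distinct valuations. Fox and Radoi\v{c}i\'c \cite{foxrad} observed this and conjectured that $n-1$ colours are not enough. Their aim was Rado's conjecture that every degree of regularity occurs. That was established by Alexeev and Tsimerman \cite{aletsi} using other equations, and the conjecture of Fox and Radoi\v{c}i\'c was then proved by Golowich \cite{gol}.

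Alexeev, Fox and Graham \cite[Conjecture 6]{afg} made the stronger conjecture that the $2$-adic colouring is the \emph{only} free $n$-colouring. They verified it by hand for $n \in \{3,4\}$ and by computer for $n\in\{5,6\}$. We prove it in general.

\begin{theorem}\label{thm.unique}
Suppose that $\Q^*$ is coloured with at most $n$ colours and $E(2,n)$ has no monochromatic solution. Then $x$ and $y$ have the same colour if and only if $v_2(x)\equiv v_2(y) \pmod n$.
\end{theorem}

Write $\Delta(q,n)$ for the number of minimal colourings for $E(q,n)$, counted up to renaming of the colours. It is shown in \cite{afg} that $\Delta(3/2,3)=2$, and that $x_1+x_2+x_3=4x_4$ has $2^{\aleph_0}$ minimal colourings. Two more conjectures are made there. The first \cite[Conjecture 8]{afg} is that for coprime integers $a$ and $b$ with $a,|b|>1$,
\begin{equation}\label{eqn.conj}
\Delta(a,n)=\Delta(-a,n) \quad\text{and}\quad \Delta(ab,n)=\Delta(a/b,n)=\Delta(a,n)+\Delta(b,n).
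\end{equation}
The second \cite[Conjecture 11]{afg} is that for every finite system of homogeneous linear equations that is not partition regular, the number of minimal colourings of $\Q^*$ is either finite or $2^{\aleph_0}$. The next result decides both. In it we put $\Delta(1,n):=0$ and $0^0:=1$.

\begin{theorem}\label{thm.count}
Suppose that $a$ and $b$ are coprime positive integers, not both $1$.
\begin{enumerate}[label=(\roman*)]
\item\label{it.add} We have $\Delta(\pm a/b,n)=\Delta(a,n)+\Delta(b,n)$.
\item\label{it.card} If $a>1$, then $\Delta(a,n)$ is finite when $a$ is a prime power, and is $\aleph_0$ otherwise.
\item\label{it.exact} We have $\Delta(4,n)=n!$ and $\Delta(8,n)>(n!)^2$, and for each odd prime $p$,
\begin{equation*}
\Delta(p,n)=\sum_{\pi \in S_n}\bigl(2^{(p-3)/2}-1\bigr)^{z(\pi)},
\end{equation*}
where $z(\pi)$ is the number of cycles of $\pi$ of length at least $2$.
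\end{enumerate}
\end{theorem}

Thus $x+6y=36z$ has exactly $\aleph_0$ minimal colourings, and \cite[Conjecture 11]{afg} is false. It is easy to write down infinitely many free $3$-colourings for this equation; the work is in showing that there are only countably many. As for (\ref{eqn.conj}), all of it is true apart from the assertion about $\Delta(ab,n)$, which fails exactly when $a$ and $|b|$ are both prime powers. Part \ref{it.exact} shows that the values $\Delta(2^e,n)=(n!)^{e-1}$ and $\Delta(p,n)=(n!)^{(p-3)/2}$, suggested more tentatively in \cite{afg}, are correct for $2$, $3$, $4$ and $5$, but not for $7$ or $8$.\footnote{For instance $\Delta(7,3)=16$. Not all of the $36$ colourings proposed in \cite{afg} for this case are free: some give the same colour to $1$, $2/7$ and $3/49$.}

Both theorems come from a description of all the minimal colourings, for which we need two definitions. Take $r \in \{q,q^{-1}\}$, a non-empty set $S$ of primes with $v_p(r)>0$ for all $p \in S$, and integers $(h_p)_{p \in S}$, and put
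\begin{equation}\label{eqn.H}
H:=\{x \in \Q: v_p(x)\geq h_p \text{ for all }p \in S\}.
\end{equation}
Then $H/rH$ is cyclic of order $\prod_{p \in S}p^{v_p(r)}$. Choose additive subgroups
\begin{equation*}
H=H_0\supsetneq H_1 \supsetneq \dots \supsetneq H_m=rH,
\end{equation*}
and extend the sequence in both directions by $H_{l+m}:=rH_l$. We call $(H_l)_{l \in \Z}$ a \textbf{flag}. Its \textbf{layers} $H_l\setminus H_{l+1}$ partition $\Q^*$. A \textbf{flag function} is a map $\kappa:\Q^*\rightarrow \Z/n\Z$ such that
\begin{equation}\label{eqn.equi}
\kappa(-x)=\kappa(x) \text{ and } \kappa(qx)=\kappa(x)+1 \text{ for all }x \in \Q^*,
\end{equation}
and such that, for some flag, the restriction of $\kappa$ to each layer $H_l\setminus H_{l+1}$ takes at most two values and is constant on cosets of $H_{l+1}$.

\begin{theorem}\label{thm.main}
A colouring of $\Q^*$ with at most $n$ colours is free for $E(q,n)$ if and only if each of its non-empty colour classes is the zero set of a flag function. Such colourings exist and all use exactly $n$ colours, so they are the minimal colourings for $E(q,n)$.
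\end{theorem}

One reason for the interest in these equations is their behaviour over $\R$. With the axiom of choice $E(q,n)$ has a free $n$-colouring of $\R^*$ (see \cite[\S1.1]{afg}). That no such colouring is measurable was shown in \cite{foxrad} for $E(q,3)$ and $E(2,4)$, and in \cite{afg} for $E(2,5)$ and $E(2,6)$. Theorem \ref{thm.main} gives this for the whole family.

\begin{theorem}\label{thm.real}
Every Lebesgue measurable $n$-colouring of $\R^*$ has a monochromatic solution to $E(q,n)$.
\end{theorem}

The proof of Theorem \ref{thm.main} begins with a device of Golowich \cite{gol} (see also \cite{ggl}): a long monochromatic progression can absorb all but two of the variables. This constrains a free colouring at some points, whose location we do not control, and that is enough to count the colours. To classify the colourings we need the constraints at every point. We get them by showing that a suitable finite progression forces the colouring along an entire infinite one, and then that the colouring is locally constant in the topology generated by such progressions. What remains is a problem about colourings without rainbow solutions to $x+y=z$, to which we apply a theorem of Gallai. Colourings of that kind have been studied in $\Z/p\Z$ by Llano and Montejano \cite{llamon}. The idea that avoiding rainbow configurations produces valuations appears in the work of Hales and Straus \cite{halstr} on projective planes, and we have borrowed the name `flag function' from a related notion of Bogomolov and Tschinkel \cite{bogtsc}.

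\subsection*{Notation} We write $\N$ for the positive integers and put $v_p(0):=\infty$. Subgroups of $\Q$ are additive. We set $\alpha_i:=q^i$ for $0 \leq i \leq n-2$ and $\alpha_{n-1}:=-q^{n-1}$, so that $E(q,n)$ reads $\sum_i\alpha_ix_i=0$.

\section{Proof of Theorem \ref{thm.main}}\label{sec.main}

For an Abelian group $G$, we call a function $\kappa$ defined on $G\setminus\{0\}$ a \textbf{Gallai function} on $G$ if $\kappa(-x)=\kappa(x)$ for all $x\neq 0$, and there are no non-zero $x,y,z$ with $x+y+z=0$ and $\kappa(x),\kappa(y),\kappa(z)$ all different. The theorem follows from two propositions, proved in \S\ref{sec.cont} and \S\ref{sec.gal} respectively.

\begin{proposition}\label{prop.a}
Suppose that $c:\Q^*\rightarrow \{1,\dots,n\}$ is free for $E(q,n)$. Then for each $1\leq \gamma \leq n$ there is a Gallai function $\kappa:\Q^*\rightarrow \Z/n\Z$ satisfying (\ref{eqn.equi}) with $c^{-1}(\gamma)=\kappa^{-1}(0)$.
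\end{proposition}

\begin{proposition}\label{prop.b}
Every Gallai function $\kappa:\Q^*\rightarrow \Z/n\Z$ satisfying (\ref{eqn.equi}) is a flag function.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm.main}]
A function satisfying (\ref{eqn.equi}) is surjective. The propositions therefore show that a free colouring with at most $n$ colours uses exactly $n$, and that its classes are zero sets of flag functions.

Conversely, let $\kappa$ be a flag function. We check first that it is Gallai. Suppose $x+y+z=0$ with $x,y,z \neq 0$, and let $l$ be maximal with $x,y,z \in H_l$. If none of them is in $H_{l+1}$ then they lie in one layer, where $\kappa$ has at most two values. Otherwise exactly one of them, say $z$, is in $H_{l+1}$, and then $\kappa(x)=\kappa(-y)=\kappa(y)$.

Now suppose that $x_0,\dots,x_{n-1} \in \kappa^{-1}(0)$, so that $\kappa(\alpha_ix_i)=i$. If $\kappa(x)\neq \kappa(y)$ then $x+y \neq 0$ and $\kappa(x+y) \in \{\kappa(x),\kappa(y)\}$. By induction on $j\leq n-1$, the sum $\alpha_0x_0+\dots+\alpha_jx_j$ is non-zero and $\kappa$ maps it into $\{0,\dots,j\}$. Hence $\kappa^{-1}(0)$ contains no solution to $E(q,n)$.

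For existence, take any flag with $m=1$ and let $\nu(x):=l$ on $H_l\setminus H_{l+1}$. Modulo $n$, one of $\nu$ and $-\nu$ is a flag function $\kappa$, and the zero sets of the flag functions $\kappa+j$, for $j \in \Z/n\Z$, partition $\Q^*$.
\end{proof}

\subsection{Showing that free colourings are locally constant}\label{sec.cont}

In this subsection we fix a free colouring $c:\Q^*\rightarrow\{1,\dots,n\}$. Besides van der Waerden's theorem we use the following strengthening of it, which goes back to Brauer and is a special case of Rado's theorem.

\begin{theorem}[{see \cite[Chapter 3]{grs}}]\label{thm.brauer}
Suppose that $D,L \in \N$ and $\N$ is finitely coloured. Then there are $s,t \in \N$ such that $\{t+ks: k \in \Z, |k| \leq L\}\cup\{Ds\}$ is a monochromatic subset of $\N$.
\end{theorem}

For distinct $i,j \in \{0,\dots,n-1\}$ put
\begin{equation*}
\rho_{ij}:=-\alpha_i/\alpha_j \quad\text{and}\quad \sigma_{ij}:=\sum_{e \notin \{i,j\}}\alpha_e.
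\end{equation*}
The sum is non-empty, and its terms have distinct valuations at any prime $p$ with $v_p(q)\neq 0$, so $\sigma_{ij}\neq 0$. Fix $D,L \in \N$ such that
\begin{equation}\label{eqn.DL}
Dq^k\sigma_{ij} \in \Z \text{ and } |Dq^k\sigma_{ij}| \leq L \text{ whenever } i \neq j \text{ and } |k| \leq 4n.
\end{equation}
We say that $x \in \Q^*$ is \textbf{clean} if $c(\rho_{ij}x)\neq c(x)$ for all $i \neq j$. The ratios $\rho_{ij}$ are exactly
\begin{equation}\label{eqn.ratios}
q^k \text{ for } 1 \leq |k| \leq n-1, \quad\text{and}\quad -q^k \text{ for } 1 \leq |k| \leq n-2.
\end{equation}
We say that $x$ is \textbf{regular} if $x,qx,\dots,q^{n-1}x$ have $n$ different colours and $c(-q^kx)=c(q^kx)$ for $0 \leq k <n$.

\begin{lemma}\label{lem.clean}
Suppose that $q^kx$ is clean for all $|k| \leq 2n$. Then $x$ is regular and $c(q^nx)=c(x)$.
\end{lemma}
\begin{proof}
By (\ref{eqn.ratios}), any $n$ consecutive terms of $(q^kx)_{|k| \leq 2n}$ have different colours, and so use every colour. In particular $c(q^nx)=c(x)$. Let $y=q^kx$ with $0 \leq k<n$. The points $q^ly$ with $-1 \leq l \leq n-2$ use every colour. For $l \neq 0$ in this range we have $1 \leq |l| \leq n-2$, so $c(-y)\neq c(q^ly)$ since $q^ly$ is clean. Hence $c(-y)=c(y)$.
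\end{proof}

The next lemma is our version of Golowich's argument.

\begin{lemma}\label{lem.reg}
For every finite $\Lambda \subset \Q^*$ there is $x \in \N$ such that $\lambda x$ is regular for all $\lambda \in \Lambda$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem.clean}, after enlarging $\Lambda$ it is enough to make each $\lambda x$ clean. Colour $u \in \N$ by the list of the values $c(\lambda u)$ and $c(\rho_{ij}\lambda u)$ for $\lambda \in \Lambda$ and $i \neq j$. Let $s$ and $t$ be given by Theorem \ref{thm.brauer}, and put $x:=Ds$.

Suppose that $c(\lambda x)=c(\rho_{ij}\lambda x)$. By (\ref{eqn.DL}), $k:=D\sigma_{ij}/\alpha_i$ is an integer with $|k| \leq L$. It follows that
\begin{equation*}
x_i:=\lambda t, \quad x_j:=\rho_{ij}\lambda(t+ks), \quad\text{and}\quad x_e:=\lambda Ds \text{ for } e \notin\{i,j\}
\end{equation*}
all have the same colour. But $\sum_e\alpha_ex_e=\lambda s(D\sigma_{ij}-\alpha_ik)=0$, a contradiction.
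\end{proof}

For $u \in \Q^*$ write $W(u)$ for the list of the colours $c(q^ku)$ and $c(-q^ku)$ with $|k| \leq 4n$.

\begin{lemma}[Propagation]\label{lem.prop}
Suppose that $s,t \in \Q^*$, that $Ds$ is regular, that $0 \notin t+s\Z$, and that $W(t+ks)=W(t)$ for all integers $k$ with $|k| \leq L$. Then $c$ is constant on $t+s\Z$.
\end{lemma}
\begin{proof}
Since $Ds$ is regular,
\begin{equation}\label{eqn.supply}
\text{for each colour $\gamma$ there is $0 \leq l<n$ with } c(q^lDs)=c(-q^lDs)=\gamma.
\end{equation}

We show first that $q^mt$ is clean for $|m| \leq 3n$. Suppose instead that $q^mt$ and $\rho_{ij}q^mt$ both have colour $\gamma$, and take $l$ as in (\ref{eqn.supply}). By (\ref{eqn.DL}), $k:=Dq^{l-m}\sigma_{ij}/\alpha_i$ is an integer with $|k| \leq L$. Since $\rho_{ij}q^m=\pm q^{m+i-j}$ and $W(t+ks)=W(t)$, the numbers
\begin{equation*}
x_i:=q^mt, \quad x_j:=\rho_{ij}q^m(t+ks), \quad\text{and}\quad x_e:=q^lDs \text{ for } e \notin\{i,j\}
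\end{equation*}
all have colour $\gamma$. They solve $E(q,n)$, which is a contradiction.

By Lemma \ref{lem.clean}, $q^{1-n}t$ is regular. Hence $\gamma_i:=c(t/\alpha_i)=c(-t/\alpha_i)$, for $0 \leq i<n$, lists each colour once. We claim that
\begin{equation}\label{eqn.ind}
c(\epsilon(t+ks)/\alpha_i)=\gamma_i \text{ for all } k \in \Z,\ \epsilon \in \{1,-1\} \text{ and } 0 \leq i<n.
\end{equation}
The lemma is the case $i=0$ and $\epsilon=1$.

For $|k| \leq L$ the claim holds by hypothesis, and we continue by induction on $|k|$. Let $u=t+ks$ with $|k|>L$, and suppose that $c(\epsilon u/\alpha_i)=\gamma_j$ with $j \neq i$. By (\ref{eqn.supply}) and (\ref{eqn.DL}) there is $y$ with $c(y)=c(-y)=\gamma_j$ for which $\sigma_{ij}y/s$ is a non-zero integer of modulus at most $L$. Changing the sign of $y$ if need be, we have
\begin{equation*}
u':=u+\epsilon\sigma_{ij}y=t+k's \quad\text{with}\quad |k'|<|k|.
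\end{equation*}
By the inductive hypothesis
\begin{equation*}
x_i:=\epsilon u/\alpha_i, \quad x_j:=-\epsilon u'/\alpha_j, \quad\text{and}\quad x_e:=y \text{ for } e \notin\{i,j\}
\end{equation*}
all have colour $\gamma_j$, and $\sum_e\alpha_ex_e=\epsilon(u-u')+\sigma_{ij}y=0$. This contradiction proves (\ref{eqn.ind}).
\end{proof}

For the rest of the subsection we give $\Q$ the topology with base the sets $t+s\Z$, for $t \in \Q$ and $s \in \Q^*$. This is a Hausdorff group topology without isolated points, in which multiplication by any non-zero rational is a homeomorphism. Let $O$ be the open set of those $x \in \Q^*$ having a neighbourhood in $\Q^*$ on which $c$ is constant.

\begin{lemma}\label{lem.dense}
Every colour occurs in every neighbourhood of $0$, and $O$ is dense.
\end{lemma}
\begin{proof}
Given $s \in \Q^*$, choose $s' \in \Q^*$ with $q^ks' \in s\Z$ for $0 \leq k<n$. Lemma \ref{lem.reg} gives $x \in \N$ with $s'x$ regular, so every colour occurs in $s\Z$.

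Any non-empty open set contains a set $t_0+s_0\Z$ that omits $0$. Since $W$ has finitely many possible values, van der Waerden's theorem gives $K \in \N$ such that every colouring of $\{1,\dots,K\}$ by these values has a monochromatic progression of length $2L+1$. By Lemma \ref{lem.reg} there is $x \in \N$ with $Dds_0x$ regular for all $1 \leq d \leq K$. Colour $k \in \{1,\dots,K\}$ by $W(t_0+ks_0x)$, and take a monochromatic progression of length $2L+1$, with middle term $k_0$ and difference $d$. Lemma \ref{lem.prop} applies with $t:=t_0+k_0s_0x$ and $s:=ds_0x$, and shows that $t \in O$.
\end{proof}

At points of $O$ we may discard any of the variables.

\begin{lemma}\label{lem.sub}
Suppose that $I \subset \{0,\dots,n-1\}$, that the numbers $x_i\in\Q^*$ for $i \in I$ have the same colour, and that $x_j \in O$ for some $j \in I$. Then $\sum_{i \in I}\alpha_ix_i \neq 0$.
\end{lemma}
\begin{proof}
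Suppose the sum is zero, and put $\sigma:=\sum_{e \notin I}\alpha_e$. By Lemma \ref{lem.dense} there is $y$ with $c(y)=c(x_j)$ which is so close to $0$ that $c(x_j-\sigma y/\alpha_j)=c(x_j)$. Replacing $x_j$ by $x_j-\sigma y/\alpha_j$, and putting $x_e:=y$ for $e \notin I$, we get a monochromatic solution to $E(q,n)$.
\end{proof}

The last step is to show that a discontinuity of $c$ would act as a period, which the behaviour of $c$ near $0$ does not allow.

\begin{lemma}[Continuity]\label{lem.cont}
We have $O=\Q^*$.
\end{lemma}
\begin{proof}
The set
\begin{equation*}
U:=\bigcap_{|k| \leq 3n}\bigl(q^kO \cap (-q^kO)\bigr)
\end{equation*}
is open, dense and symmetric. Points of $O$ are clean by Lemma \ref{lem.sub}, so by Lemma \ref{lem.clean}, $q^{1-n}u$ is regular for every $u \in U$.

Fix a colour class $C$, and for $0 \leq i<n$ put
\begin{equation*}
T_i:=\alpha_iC \cup (-\alpha_iC) \quad\text{and}\quad U_i:=U \cap \alpha_iC.
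\end{equation*}
By the regularity just noted, the sets $U_i$ are symmetric and partition $U$. They are open because $U \subset \alpha_iO$. We also have
\begin{equation}\label{eqn.zero}
0 \in \overline{U_i} \text{ for all } i.
\end{equation}
Indeed, the dense set $\bigcap_{|k|<n}q^kU$ has points $u$ arbitrarily close to $0$, and if such a point lies in $U_j$ then $\alpha_iu/\alpha_j \in U_i$.

Let $i$, $j$ and $k$ be distinct. Lemma \ref{lem.sub} with $I=\{i,j,k\}$, together with the symmetry of $U_j$ and $U_k$, shows that $T_i+U_j$ does not meet $U_k$. Since $U_j$ is open, $\overline{T_i}+U_j=T_i+U_j$ and this set is open. Therefore
\begin{equation}\label{eqn.miss}
(\overline{T_i}+U_j)\cap \overline{U_k}=\emptyset.
\end{equation}

For $t \in \Q$ put $A(t):=\{i: t \in \overline{T_i}\}$. We claim that $|A(t)| \leq 1$ when $t \neq 0$. Suppose that $i,i' \in A(t)$ are distinct, and let $j \notin\{i,i'\}$. Using (\ref{eqn.miss}) with both $i$ and $i'$, we see that $t+U_j$ misses $\overline{U_k}$ for every $k \neq j$. The sets $\overline{U_k}$ cover $\Q$, so $t+U_j \subset \overline{U_j}$, and hence
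\begin{equation}\label{eqn.period}
t+\overline{U_j}\subset \overline{U_j}.
\end{equation}
By (\ref{eqn.zero}) this gives $t \in \overline{U_j}\subset\overline{T_j}$, so $A(t)=\{0,\dots,n-1\}$. Since $n \geq 3$ we can now choose $i$ and $i'$ different from any given $j$, and so (\ref{eqn.period}) holds for every $j$. It also holds with $-t$ in place of $t$, as $A(-t)=A(t)$. With (\ref{eqn.zero}) we conclude that $t\Z \subset \overline{U_0}\cap\overline{U_1}$. If $t \neq 0$ then $t\Z$ is open, so it contains a point of $U_0$. That point is not in $\overline{U_1}$, and this contradiction proves the claim.

Now suppose that $0 \neq t \in \overline{C}$. Then $A(t)=\{0\}$, so $t$ has a neighbourhood $V$ with $V \cap U \subset U_0\subset C$. The set $U$ is dense and does not depend on $C$, so for a given $t$ this can happen for only one colour class. As there are finitely many classes, $t \in O$.
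\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.a}]
By Lemmas \ref{lem.sub} and \ref{lem.cont} every point of $\Q^*$ is clean. By Lemma \ref{lem.clean} every $x \in \Q^*$ is regular and has $c(q^nx)=c(x)$. We can therefore define $\kappa(x)$ to be the unique $j \in \Z/n\Z$ with $c(q^{-j}x)=\gamma$. This function satisfies (\ref{eqn.equi}) and has zero set $c^{-1}(\gamma)$. Suppose that $x+y+z=0$ and that $\kappa$ takes distinct values $i,j,k \in \{0,\dots,n-1\}$ at $x,y,z$. Then $x/\alpha_i$, $y/\alpha_j$ and $z/\alpha_k$ all have colour $\gamma$, contrary to Lemma \ref{lem.sub}.
\end{proof}

\subsection{Using Gallai's theorem}\label{sec.gal}

\begin{theorem}[Gallai \cite{gal}; see also \cite{gyasim}]\label{thm.gallai}
Suppose that the edges of a finite complete graph on at least two vertices are coloured so that no triangle has three different colours. Then the vertices can be partitioned into at least two non-empty parts so that, in total, at most two colours occur on edges between different parts.
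\end{theorem}

Given a Gallai function $\kappa$ on $G$, we call a subgroup $H$ a \textbf{block} of $G$ if $\kappa$ is constant on each coset of $H$ other than $H$ itself. The following facts are immediate from the definition.
\begin{itemize}
\item Intersections and increasing unions of blocks are blocks.
\item A block of a block of $G$ is a block of $G$.
\item If $H$ is a block of $G$ and $G'$ is a subgroup of $G$, then $H \cap G'$ is a block of $G'$.
\item If $H$ is a block of $G$ then $\kappa$ induces a Gallai function on $G/H$, and the preimage of a block of $G/H$ is a block of $G$.
\end{itemize}

\begin{lemma}\label{lem.cyclic}
Suppose that $\kappa$ is a Gallai function on a non-trivial cyclic group $G$, finite or infinite. Then
\begin{enumerate}[label=(\roman*)]
\item\label{it.gen} there are at most two values $j$ for which $\kappa^{-1}(j)$ generates $G$;
\item\label{it.block} there is a block $H \neq G$ such that $\kappa$ takes at most two values on $G\setminus H$.
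\end{enumerate}
\end{lemma}
\begin{proof}
Give the pair $\{x,x'\}\subset G$ the colour $\kappa(x-x')$. No triangle has three different colours. If \ref{it.gen} fails for some three values, we shall find a finite $X \subset G$ with $|X|\geq 2$ on which each of these three colours forms a connected spanning graph. This contradicts Theorem \ref{thm.gallai}.

If $G$ is finite take $X:=G$. If $G=\Z$, choose $M$ so that $\kappa^{-1}(j)\cap[-M,M]$ generates $\Z$ for each of the three values $j$, and take $X:=\{0,\dots,2M\}$. For $x,x' \in X$, write $x'-x$ as a sum of elements of $\kappa^{-1}(j)\cap[-M,M]$, and add these to $x$ one at a time. While terms of both signs remain, use a positive one if the current position is at most $M$, and a negative one otherwise. Once only one sign remains we move monotonically to $x'$. The walk stays in $X$, as required.

For \ref{it.block}, note that $\{0\}$ is a block, and let $H$ be maximal among the blocks other than $G$. Passing to $G/H$, we may assume that the only blocks are $\{0\}$ and $G$. Let $j$ be a value of $\kappa$ and let $K$ be the group generated by $\kappa^{-1}(j)$. If $x \notin K$ and $\kappa(y)=j$, then neither $\kappa(x)$ nor $\kappa(x+y)$ is $j$, so they are equal. Thus $K$ is a non-zero block, and $K=G$. By \ref{it.gen}, $\kappa$ has at most two values.
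\end{proof}

For the rest of the subsection $\kappa$ is as in Proposition \ref{prop.b}.

\begin{lemma}\label{lem.exist}
There is a block of $\Q$ other than $\{0\}$ and $\Q$.
\end{lemma}
\begin{proof}
Put $G_N:=\frac{1}{N!}\Z$, where we only consider $N$ so large that $1,q,q^2 \in G_N$. Every non-zero subgroup of $\Q$ contains a set $\{w,qw,q^2w\}$ with $w \neq 0$, and $\kappa$ takes three values on such a set. Repeated use of Lemma \ref{lem.cyclic}\ref{it.block} therefore gives an infinite strictly decreasing chain of non-zero blocks of $G_N$, beginning with $G_N$, such that $\kappa$ takes at most two values on each difference of consecutive terms. As $G_N$ is cyclic, the chain has intersection $\{0\}$. The numbers $1$, $q$ and $q^2$ cannot all lie in the same difference, so there are $x,y \in \{1,q,q^2\}$ such that some block of $G_N$ contains $y$ but not $x$.

Fix a pair $(x,y)$ that arises for infinitely many $N$, and let $K_N$ be the smallest block of $G_N$ containing $y$. Since $K_{N+1}\cap G_N$ is a block of $G_N$, we have $K_N \subset K_{N+1}$. Hence $K:=\bigcup_NK_N$ is a group containing $y$ but not $x$. If $w \notin K$ and $h \in K$, then for large $N$ we have $w \in G_N\setminus K_N$ and $h \in K_N$, so $\kappa(w+h)=\kappa(w)$. Thus $K$ is a block of $\Q$.
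\end{proof}

\begin{lemma}\label{lem.inv}
If $H$ is a block of $\Q$ with $qH=H$, then $H=\{0\}$ or $H=\Q$.
\end{lemma}
\begin{proof}
Suppose not. Then $\Q/H$ is a non-trivial torsion group whose finitely generated subgroups are cyclic, so it has at most one subgroup of each finite order. Let $g \in \Q/H$ be non-zero. Multiplication by $q$ is an automorphism of $\Q/H$, so $g$, $qg$ and $q^2g$ have the same order and generate the same cyclic group. By (\ref{eqn.equi}) the induced Gallai function takes three different values at these elements. This contradicts Lemma \ref{lem.cyclic}\ref{it.gen}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.b}]
Let $H$ be a block given by Lemma \ref{lem.exist}. By (\ref{eqn.equi}) each $q^kH$ is a block too.

We claim that one of $H$ and $qH$ contains the other. Suppose not. For any $x \in H\setminus qH$ and $x' \in qH\setminus H$ we have $\kappa(x)=\kappa(x+x')=\kappa(x')$, so $\kappa$ has a constant value $j$ on the symmetric difference $H\triangle qH$. It then has the value $j+1$ on $qH \triangle q^2H$, so $qH\setminus H$ and $qH\setminus q^2H$ are disjoint. This makes $qH$ the union of its proper subgroups $qH \cap H$ and $qH\cap q^2H$, but no group is the union of two proper subgroups.

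By the claim and Lemma \ref{lem.inv} there is $r \in \{q,q^{-1}\}$ with $rH\subsetneq H$. The increasing union $\bigcup_{k \geq 0}r^{-k}H$ is a non-zero block that is invariant under multiplication by $q$ and $q^{-1}$, so by Lemma \ref{lem.inv} it is $\Q$.

Next we identify $H$. For each prime $p$ put $h_p:=\inf_{h \in H}v_p(h) \in \Z\cup\{-\infty\}$, and let $S:=\{p:h_p\neq -\infty\}$. Suppose that $v_p(x)\geq h_p$ for all $p \in S$. For every prime $p$ there is then a non-zero $h \in H$ with $v_p(x/h)\geq 0$, so the ideal $\{k \in \Z:kx \in H\}$ is not contained in $p\Z$. Hence $x \in H$, which shows that (\ref{eqn.H}) holds. The set $S$ is non-empty as $H \neq \Q$. If $p \in S$ then $v_p(r)>0$, for otherwise $v_p$ would be bounded below on $\bigcup_{k \geq 0}r^{-k}H=\Q$.

Finally, $rH$ is a block of $H$ and $H/rH$ is a finite cyclic group. Repeated use of Lemma \ref{lem.cyclic}\ref{it.block} in this group gives blocks $H=H_0\supsetneq\dots\supsetneq H_m=rH$ such that $\kappa$ takes at most two values on each $H_l\setminus H_{l+1}$. These define a flag. The conditions for $\kappa$ to be a flag function hold on the layers with $0 \leq l<m$, and hence by (\ref{eqn.equi}) on all layers.
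\end{proof}

\section{Proofs of Theorems \ref{thm.unique}, \ref{thm.count} \& \ref{thm.real}}\label{sec.count}

A flag function is determined by its zero set, since $\kappa^{-1}(j)=q^j\kappa^{-1}(0)$. For the same reason, the zero sets of $n$ flag functions partition $\Q^*$ if and only if the functions take $n$ different values at every point. We call such a set of $n$ flag functions \textbf{compatible}. By Theorem \ref{thm.main}, $\Delta(q,n)$ is the number of compatible sets.

When a prime $p$ is understood we write $P_h:=\{x \in \Q:v_p(x)\geq h\}$. If $q=p$ then $r=p$ and $S=\{p\}$, and so up to re-indexing the only flag is $(P_h)_{h \in \Z}$.

\begin{proof}[Proof of Theorem \ref{thm.unique}]
For $q=2$ each layer $P_h\setminus P_{h+1}$ is a single coset of $P_{h+1}$. By (\ref{eqn.equi}) the flag functions are therefore the maps $x \mapsto v_2(x)+j$, for $j \in \Z/n\Z$. The result follows from Theorem \ref{thm.main}.
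\end{proof}

We call a flag function \textbf{upper} if it admits a flag with $r=q$, and \textbf{lower} if it admits one with $r=q^{-1}$.

\begin{lemma}\label{lem.side}
Suppose that $\kappa$ is upper and $\kappa'$ is lower. Then $x \mapsto (\kappa(x),\kappa'(x))$ maps $\Q^*$ onto $(\Z/n\Z)^2$. In particular $\kappa \neq \kappa'$, and no compatible set contains both.
\end{lemma}
\begin{proof}
Let $S$ and $S'$ be the sets of primes for the two flags. They are finite and disjoint. Given $x,x' \in \Q^*$, the Chinese remainder theorem provides $y \in \Q$ for which $v_p(y-x)$ is as large as we wish for all $p \in S$, and likewise $v_p(y-x')$ for all $p \in S'$. Then $y\neq 0$, $\kappa(y)=\kappa(x)$ and $\kappa'(y)=\kappa'(x')$. As $\kappa$ and $\kappa'$ are each surjective, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.count}]
Write $\Delta^+(q)$ for the number of compatible sets of upper flag functions for $q$. The flag functions for $q$ and $-q$ are the same, and $\kappa \mapsto -\kappa$ takes the lower flag functions for $q$ bijectively to the upper ones for $q^{-1}$. By Lemma \ref{lem.side},
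\begin{equation*}
\Delta(\pm a/b,n)=\Delta^+(a/b)+\Delta^+(b/a).
\end{equation*}
If $a=1$ then there are no upper flag functions for $a/b$, so $\Delta^+(a/b)=0$. For \ref{it.add} and \ref{it.card} it is therefore enough to show, for $a>1$ and $q=a/b$, that $\Delta^+(q)$ does not depend on $b$, and is finite or $\aleph_0$ according as $a$ is or is not a prime power. There are countably many flags. Each is admitted by only finitely many flag functions, since such a function is determined by a function on the finite set $(H/rH)\setminus\{0\}$. Thus $\Delta^+(q)\leq \aleph_0$ in all cases.

Suppose that $a$ has distinct prime factors $p$ and $p'$, and put $e:=v_p(a)$ and $e':=v_{p'}(a)$. For $k \in \Z$ define
\begin{equation*}
\nu_k(x):=\min\bigl\{\lfloor v_p(x)/e\rfloor,\ \lfloor v_{p'}(x)/e'\rfloor+k\bigr\}.
\end{equation*}
The groups $H_l:=\{x: v_p(x)\geq el \text{ and } v_{p'}(x)\geq e'(l-k)\}$ form a flag with $r=q$ and $m=1$, and $\nu_k=l$ on $H_l\setminus H_{l+1}$. Hence $\{\nu_k+j:j \in \Z/n\Z\}$ is a compatible set of upper flag functions. This set determines $k$: we have $\nu_k(p^{el})=\min\{l,k\}$, so $k$ is the least $l$ for which its members take the same value at $p^{el}$ as at $p^{e(l+1)}$. Thus $\Delta^+(q)=\aleph_0$.

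Suppose instead that $a=p^e$. A flag with $r=q$ consists of the groups $P_h$ with $h$ in some non-empty union of residue classes modulo $e$. Up to re-indexing there are finitely many of these, so $\Delta^+(q)$ is finite. Moreover, these flags do not depend on $b$. The map
\begin{equation*}
\Phi:\Q^*\rightarrow\Q^*;\ x \mapsto b^{\lfloor v_p(x)/e\rfloor}x
\end{equation*}
is a bijection preserving $v_p$, with $\Phi(-x)=-\Phi(x)$ and $\Phi(qx)=a\Phi(x)$. If $x \notin P_h$ then $v_p$ is constant on $x+P_h$, so $\Phi(x+P_h)=\Phi(x)+P_h$. It follows that $\kappa \mapsto \kappa\circ\Phi$ is a bijection from the upper flag functions for $a$ to those for $q$, under which compatible sets correspond. Hence $\Delta^+(q)=\Delta^+(a)$, which completes the proof of \ref{it.add} and \ref{it.card}.

We turn to \ref{it.exact}. For $q=2^e$, every function of $v_2$ that satisfies (\ref{eqn.equi}) is a flag function, and is specified by its values at $1,2,\dots,2^{e-1}$. These functions form $(n!)^{e-1}$ compatible sets. When $e=2$ there are no other flag functions, because each $H_l/H_{l+1}$ is cyclic of order $2$ or $4$, and in these groups elements of the same order agree up to sign. When $e=3$, take the flag $(P_{3l})_{l \in \Z}$. Let $\kappa$ be $0$ on the two cosets $\pm 1+P_3$ and $1$ on the rest of $P_0\setminus P_3$, and extend it by (\ref{eqn.equi}). Then $\{\kappa+j:j \in \Z/n\Z\}$ is a further compatible set, since $\kappa(1)\neq\kappa(3)$.

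Finally, let $q=p$ be an odd prime and put $d:=(p-1)/2$. A flag function is specified by its values at $1,\dots,d$, and the only constraint is that at most two different values occur among these. Label a compatible set as $(\kappa_j)_{j \in \Z/n\Z}$ with $\kappa_j(1)=j$, and put $\pi_w(j):=\kappa_j(w)$ for $2 \leq w \leq d$. In this way compatible sets correspond to tuples $(\pi_2,\dots,\pi_d)$ of permutations of $\Z/n\Z$ such that any two of them that both move a point $j$ agree at $j$.

Two such permutations also both move the common image of $j$, and so they share the whole cycle through $j$. Thus the non-trivial cycles of $\pi_2,\dots,\pi_d$ are pairwise equal or disjoint, and are together the non-trivial cycles of a unique permutation $\pi$. Given $\pi$, a tuple is specified by choosing, for each non-trivial cycle of $\pi$, the non-empty set of $w \in \{2,\dots,d\}$ for which it is a cycle of $\pi_w$. Every choice is allowed, so there are $(2^{d-1}-1)^{z(\pi)}$ tuples for each $\pi$.
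\end{proof}

The passage from $\Q$ to $\R$ follows the argument of \cite{foxrad} and \cite[\S1.1]{afg}.

\begin{proof}[Proof of Theorem \ref{thm.real}]
Write $q=\pm a/b$ with $a,b \in \N$ coprime, and let $u \in 1+ab\N$. Suppose that $\kappa$ is a flag function, with $H$, $r$ and $S$ as in (\ref{eqn.H}). Since $v_p(ab)=v_p(r)$ for $p \in S$, we have $abH=rH$. For $x \in H\setminus rH$ it follows that $ux-x \in rH$, and so $\kappa(ux)=\kappa(x)$. By (\ref{eqn.equi}) the same is true for all $x \in \Q^*$, and also $\kappa(|q|x)\neq\kappa(x)$.

Suppose that $c$ is a measurable $n$-colouring of $\R^*$ with no monochromatic solution. For each $x \in \R^*$ the colouring $y \mapsto c(xy)$ of $\Q^*$ is free, so Theorem \ref{thm.main} gives
\begin{equation*}
c(ux)=c(x)\neq c(|q|x) \text{ for all } x \in \R^* \text{ and } u \in 1+ab\N.
\end{equation*}
The ratios of consecutive elements of $1+ab\N$ tend to $1$, so this set generates a dense subgroup of the multiplicative group $\R_{>0}$. By the Lebesgue density theorem, a measurable subset of $\R_{>0}$ that is invariant under a dense subgroup is null or conull. Hence some colour class $C$ is conull in $\R_{>0}$. Then $C$ meets $|q|C$, which is a contradiction.
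\end{proof}

\begin{thebibliography}{AFG07}

\bibitem[AFG07]{afg}
B.~Alexeev, J.~Fox, and R.~Graham.
\newblock On minimal colorings without monochromatic solutions to a linear equation.
\newblock {\em Integers}, 7(2), 2007. Numbering as in arXiv:1009.4234.

\bibitem[AT10]{aletsi}
B.~Alexeev and J.~Tsimerman.
\newblock Equations resolving a conjecture of {R}ado on partition regularity.
\newblock {\em J. Combin. Theory Ser. A}, 117:1008--1010, 2010.

\bibitem[BT02]{bogtsc}
F.~Bogomolov and Y.~Tschinkel.
\newblock Commuting elements in {G}alois groups of function fields.
\newblock In {\em Motives, polylogarithms and {H}odge theory, Part I}. International Press, 2002.

\bibitem[FR05]{foxrad}
J.~Fox and R.~Radoi\v{c}i\'c.
\newblock The axiom of choice and the degree of regularity of equations over the reals.
\newblock Preprint, 2005. Results quoted as reported in \cite{afg}.

\bibitem[Gal67]{gal}
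T.~Gallai.
\newblock Transitiv orientierbare {G}raphen.
\newblock {\em Acta Math. Acad. Sci. Hungar.}, 18:25--66, 1967.

\bibitem[GGL13]{ggl}
K.~Gandhi, N.~Golowich, and L.~M. Lov\'asz.
\newblock Degree of regularity of linear homogeneous equations.
\newblock arXiv:1309.7220, 2013.

\bibitem[Gol14]{gol}
N.~Golowich.
\newblock Resolving a conjecture on degree of regularity of linear homogeneous equations.
\newblock arXiv:1404.3384, 2014.

\bibitem[GRS90]{grs}
R.~L. Graham, B.~L. Rothschild, and J.~H. Spencer.
\newblock {\em Ramsey theory}.
\newblock Wiley, second edition, 1990.

\bibitem[GS04]{gyasim}
A.~Gy\'arf\'as and G.~Simonyi.
\newblock Edge colorings of complete graphs without tricolored triangles.
\newblock {\em J. Graph Theory}, 46:211--216, 2004.

\bibitem[HS82]{halstr}
A.~W. Hales and E.~G. Straus.
\newblock Projective colorings.
\newblock {\em Pacific J. Math.}, 99:31--43, 1982.

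\bibitem[LM12]{llamon}
B.~Llano and A.~Montejano.
\newblock Rainbow-free colorings for $x+y=cz$ in $\mathbb{Z}_p$.
\newblock {\em Discrete Math.}, 312:2566--2573, 2012.

\bibitem[Rad33]{rad}
R.~Rado.
\newblock Studien zur {K}ombinatorik.
\newblock {\em Math. Z.}, 36:424--470, 1933.

\end{thebibliography}

\end{document}
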